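\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\begin{document}

\begin{center}
{\LARGE\bf A Sharp Criterion for the Capture of Moduli\\[4pt] in a Hot Universe}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Radiation slows a rolling dilaton, but it also pushes the field towards weak coupling. We determine which effect wins, in the limit that the barrier lies exponentially far below the initial energy density. The outcome is controlled by $\gamma$, the ratio of the thermal drift velocity to the velocity of the scaling solution. Apart from borderline cases, the field is captured if and only if $\gamma$ is below a critical value $\gamma_*$ and the initial density is below an explicit bound. For the KKLT potential, $\gamma_*=1$. For the racetrack we prove that there is a single critical value, and that it lies between $1/6$ and $1/2$. The derivation is analytic, and includes the back reaction of the field on the expansion and on the radiation.
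\end{abstract}

\section{Introduction: Overshoot in a Hot Universe}

A dilaton stabilized by gaugino condensation is protected from zero coupling only by a very low barrier. Brustein and Steinhardt observed that a field released higher up will generally cross it \cite{bs}. The usual remedy is friction. Kaloper and Olive showed that radiation can halt the dilaton \cite{ko}. Barreiro, de Carlos and Copeland found that the field can then join a scaling solution which carries it to the minimum \cite{bcc}, and this picture has been extended to flux compactifications \cite{bam,bccn05,cr}. The radiation may consist of the non-zero modes of the moduli themselves \cite{banks,mcc}.

Dine pointed out that the energy of the radiation depends on the gauge coupling, through a term $bg^2$ \cite{dine} (see also \cite{huey}). For $b>0$, which is the sign for a weakly coupled gauge plasma, this term drives the field towards the barrier. In a numerical racetrack example he found capture for $b\lesssim 0.02$, and typically overshoot for larger $b$. What fixes this number was left open.

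Later work has followed two lines. Buchm\"uller et al.\ computed the temperature at which the minimum disappears \cite{bhlr}. Barreiro et al.\ then showed numerically that the field can be captured from much higher temperatures, and that the successful region of initial conditions shrinks and finally vanishes as the thermal coupling grows \cite{bccn07}. Alam and Dutta mapped the dependence on the initial temperature and on reheating \cite{ad}. Most recently, Mahmoudi et al.\ have studied a capture threshold on the lattice, for a small hierarchy and with added dissipation \cite{lattice}. These dynamical results are numerical, and refer to particular parameters. We know of no analytic criterion for capture in the presence of the thermal force.

The idea behind the criterion obtained here is simple. Take $S=1/g^2$, a K\"ahler potential $-n\ln(S+S^\dagger)$, and a potential which falls as $e^{-2\alpha S}$. On the scaling solution, $S$ increases by $2/\alpha$ per e-fold \cite{bcc}. The thermal force alone increases it by $6b/n$ per e-fold; drifts of this kind are familiar for light scalars in a plasma \cite{cs}. The ratio is
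\begin{equation}
\gamma=\frac{3\alpha b}{n}. \label{gamma}
\end{equation}
If $\gamma>1$, the field outruns the scaling solution, and reaches the barrier while the universe is too hot for the barrier to matter. If $\gamma<1$, we will see that a definite region of initial conditions is focused onto one trajectory. The fate of this trajectory depends on the shape of the barrier, and we will determine it for the two standard shapes.

In sum, we obtain a necessary and sufficient condition for capture in the limit of a large hierarchy. It is stated in section 4 and proved in sections 5 to 7.

\section{How Does the Radiation Act on the Dilaton?}

We set the reduced Planck mass to one. We consider a homogeneous real field in a flat universe with scale factor $R$, the axion being at its minimum. The canonical field is given by $S=e^{\kappa\phi}$, with $\kappa^2=2/n$. The heterotic dilaton has $n=1$, and the volume modulus has $n=3$.

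Suppose that the free energy is proportional to $-T^4(1-3bg^2)$. Conservation of entropy gives \cite{bccn07}
\begin{equation}
\rho={\rm const}\times \frac{U(S)}{R^4},\qquad U=(1-3b/S)^{-1/3}=1+\frac bS+\dots
\end{equation}
We will need only that
\begin{equation}
-S^2\frac{d\ln U}{dS}=b\,[1+O(b/S)],\qquad b\ge0 .
\end{equation}
Non-thermal radiation with a coupling dependent energy, as in \cite{dine}, is therefore included. The equations to be solved are
\begin{equation}
\ddot\phi+3H\dot\phi=-\partial_\phi(V+\rho),\qquad 3H^2=\tfrac12\dot\phi^2+V+\rho. \label{eom}
\end{equation}
We write $\Omega_K$ and $\Omega_V$ for the fractions of $3H^2$ in kinetic and potential energy, and $\Omega=\Omega_K+\Omega_V$.

\section{Two Stabilizing Potentials}

Let $S_o$ be the minimum, with $V(S_o)=0$. Define
\begin{equation}
\Lambda=\alpha S_o,\qquad x=-X=\alpha(S-S_o),\qquad \sigma=\frac S{S_o}=1+\frac x\Lambda,\qquad V=V_o\,v(x).
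\end{equation}
Here $V_o$ is of the order of the barrier height. Up to powers it is $e^{-2\Lambda}$, so a large hierarchy means large $\Lambda$.

The first potential is the racetrack of \cite{iy}, which was used in \cite{dine}:
\begin{equation}
V=\left(Ae^{-\alpha S}-Be^{-(1-\epsilon)\alpha S}\right)^2,\qquad
v=e^{-2x}\left(\frac{e^{\epsilon x}-1}{\epsilon}\right)^2 .
\end{equation}
We hold $A/B>1$ fixed, so that $\epsilon=\ln(A/B)/\Lambda$. This is the usual regime of nearly equal beta functions. There is one maximum, at $x=-\ln(1-\epsilon)/\epsilon$, which tends to $1$.

The second is the KKLT potential \cite{kklt}, with the warped uplifting term of \cite{kklmmt}:
\begin{equation}
V=\frac{\alpha Ae^{-\alpha S}}{2S^2}\left[\left(1+\frac{\alpha S}{3}\right)Ae^{-\alpha S}+W_o\right]+\frac{D_o}{S^2}.
\end{equation}
Eliminating $W_o$ and $D_o$ by requiring a Minkowski minimum at $S_o$ gives
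\begin{equation}
v=\frac{\beta(x)}{\sigma^2},\qquad
\beta=\left(\sigma+\frac3\Lambda\right)e^{-2x}-\left(2+\frac5\Lambda\right)e^{-x}+1+\frac2\Lambda .
\end{equation}

We will use three properties of these functions. Throughout, $\sigma$ is bounded away from zero, and $C$ denotes constants independent of $\Lambda$. First,
\begin{equation}
2\le\lambda\equiv-\frac{v_x}{v}\le 2+\frac CX\qquad (x<0). \label{slope}
\end{equation}
For the racetrack, this follows from $\lambda-2=2\epsilon/(e^{\epsilon X}-1)$. For KKLT, integrating $-\beta_x\ge2\sigma e^X(e^X-1)$ gives $\beta\ge\sigma(e^X-1)^2$, and (\ref{slope}) then follows from
\[
\lambda-2=\frac{2}{\Lambda\sigma}+\frac{(2+3/\Lambda)(e^X-1)-(e^X-1)^2/\Lambda}{\beta}.
\]
Second, $v$ and $v_x$ are uniformly bounded for $x\ge0$, and $v_x<0$ for $x\ge2\ln\Lambda$ when $\Lambda$ is large. Third, as $\Lambda\to\infty$,
\begin{equation}
v\to x^2e^{-2x}\quad\hbox{(racetrack)},\qquad v\to(1-e^{-x})^2\quad\hbox{(KKLT)}, \label{shapes}
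\end{equation}
with all derivatives, on bounded intervals.

A field which is beyond the last maximum with $\dot S\ge0$ feels a positive force ever after. It can neither turn round nor settle at a finite point, so $S\to\infty$. We will say that it runs away. We will say that it is captured if $S\to S_o$.

\section{The Capture Problem}

Let the field start at $S_i$, with $\dot S\ge0$, energy fraction $\Omega_i$ and radiation density $\rho_i$. Define
\begin{equation}
L=\ln\frac{\rho_i}{V_o},\qquad
S_f=S_i\left(\frac{1+\sqrt{\Omega_i}}{1-\sqrt{\Omega_i}}\right)^{\sqrt{3/n}} . \label{sf}
\end{equation}
$S_f$ is the known stopping point of a free field in radiation \cite{bcc,bccn05}. We take $\Lambda\to\infty$ at fixed $\gamma$, along any sequence of initial conditions for which $S_i/S_o$ has a limit in $(0,1)$, $\Omega_i$ has a limit in $[0,1)$, and $L/\Lambda$ has a finite limit. Let
\begin{equation}
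M=\lim\left[1-\frac{S_f}{S_o}-\frac{\gamma L}{2\Lambda}\right].
\end{equation}
Our result is the following.

\begin{quote}
{\it For each potential there is a number $\gamma_*$ such that, for all sufficiently large $\Lambda$, the solution of (\ref{eom}) is captured if $M>0$ and $\gamma<\gamma_*$, and runs away if $M<0$, or if $M>0$ and $\gamma>\gamma_*$. The critical values are}
\begin{equation}
\gamma_*=1\quad\hbox{(KKLT)},\qquad \tfrac16<\gamma_*<\tfrac12\quad\hbox{(racetrack)}. \label{result}
\end{equation}
\end{quote}

Note that $V(S_i)\le C\rho_i$, so (\ref{slope}) gives $L\ge2\alpha(S_o-S_i)-C$. Hence
\begin{equation}
M\le(1-\gamma)\lim(1-S_i/S_o). \label{mbound}
\end{equation}
For $\gamma>1$, then, all of these initial conditions fail. For $\gamma<1$ there are always some with $M>0$.

To prove the result, let a prime denote a derivative with respect to $\tau=\ln(R/R_i)$, and set
\[
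p=x',\qquad Z=\frac{(\kappa\Lambda\sigma)^2V_o}{H^2},\qquad j=2\gamma .
\]
Eqns.\ (\ref{eom}) give
\begin{equation}
\phi''=-(1+2\Omega_V-\Omega_K)\phi'-\frac{\partial_\phi(V+\rho)}{H^2},\qquad
\frac{H'}{H}=-2-\Omega_K+2\Omega_V. \label{phieq}
\end{equation}
In the new variables these read
\begin{equation}
p'=-(1+e_1)p-Zv_x+j+e_2,\qquad (\ln Z)'=4+e_3,\qquad
\Omega=\frac{p^2/2+Zv}{3(\kappa\Lambda\sigma)^2}, \label{exact}
\end{equation}
where
\[
e_1=2\Omega_V-\Omega_K-\frac{p}{\Lambda\sigma},\qquad
e_2=j\,[-\Omega+O(1/\Lambda)],\qquad
e_3=2\Omega_K-4\Omega_V+\frac{2p}{\Lambda\sigma}.
\]
Each $e_k$ is $O(\sqrt\Omega+1/\Lambda)$.

\section{The Descent: Forgetting the Initial Conditions}

\subsection*{Braking}

Consider first a fixed interval $0\le\tau\le\tau_1$. On it, $|\phi'|\le\sqrt6$, and the thermal force in (\ref{phieq}) is $O(1/\Lambda)$. For $x>0$ the potential terms are $O(\Lambda e^{-L})$. For $x<0$ the potential contributes a force $3\kappa\Lambda\sigma\lambda\Omega_V\ge0$. Thus $\phi'\ge-o(1)$, and integrating (\ref{phieq}) shows that $\int\Omega_V\,d\tau=O(1/\Lambda)$.

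Now $[\ln(1-\Omega)]'=2\Omega-6\Omega_V+O(1/\Lambda)$. So, up to errors whose integrated magnitude tends to zero,
\[
\Omega'=-2\Omega(1-\Omega),\qquad \phi'=\sqrt{6\Omega}.
\]
These equations conserve $\phi+\sqrt6\,{\rm artanh}\sqrt\Omega$. Given any small $\eta$, we can therefore choose $\tau_1$, independent of $\Lambda$, so that for large $\Lambda$
\begin{equation}
\Omega(\tau_1)\le\eta^2,\qquad \sigma(\tau_1)=S_f/S_o+O(\eta).
\end{equation}
If $\lim S_f/S_o>1$, then $M<0$ and the field has already run away. From now on we take $\lim S_f/S_o\le1$. In that case $M<0$ implies $j>0$.

Let $Y=Zv$ for $x\le0$. When $M<0$ we will also follow the field into $x>0$, but only while $Z\le1/\Lambda$. There we put $Y=0$ and absorb the force $-Zv_x$ into $e_2$. For small $\eta$ the total force is positive, so $p\ge0$. The function $G=\frac12(p-3)^2+Y$ obeys
\begin{equation}
G'=-(p-3)\left[(1+e_1)p-j-e_2\right]-(3\lambda-4-e_3)Y\le C-G,
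\end{equation}
as long as the $e_k$ are small. Hence $G\le C\eta^2\Lambda^2e^{-(\tau-\tau_1)}+C$. By (\ref{exact}), this in turn keeps the $e_k$ small.

It follows that after $\tau_2=\tau_1+2\ln\Lambda$, both $p$ and $Y$ are bounded, and $e_k=O(1/\Lambda)$. Integrating the bounds on $p$ and $e_3$ gives, for $\tau=O(\Lambda)$,
\begin{equation}
x(\tau_2)=\Lambda\left[S_f/S_o-1+O(\eta)\right],\qquad \ln Z=4\tau-L+O(\ln\Lambda). \label{clock}
\end{equation}
Integrating the equation for $p$ gives
\begin{equation}
x(\tau)=x(\tau_2)+j(\tau-\tau_2)+\int_{\tau_2}^{\tau}\lambda Y\,d\tau+O(1). \label{drift}
\end{equation}
We choose $\eta$ small compared with $|M|$.

\subsection*{Drift}

Suppose that $M<0$. By (\ref{clock}), $Z\le1/\Lambda$ until $\tau=L/4-\eta\Lambda$. By (\ref{drift}), at that time $x\ge\Lambda[|M|-O(\eta)]$. This is beyond $2\ln\Lambda$, and the field runs away.

Suppose instead that $M>0$, so that $\gamma<1$ by (\ref{mbound}). For $x<0$, the function $\Psi=\ln Y-2p$ satisfies
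\begin{equation}
\Psi'=4(1-\gamma)-(\lambda-2)p-2\lambda Y+O(1/\Lambda).
\end{equation}
By (\ref{slope}), there are positive constants $X_*$ and $Y_*$ such that $\Psi'\ge2(1-\gamma)$ whenever $X\ge X_*$ and $Y\le Y_*$.

Follow the field from $\tau_2$ for as long as both $Y<Y_*$ and $X>M\Lambda/2$. This period ends before $\tau=L/4$, since otherwise (\ref{slope}) and (\ref{clock}) would give $\ln Y\ge M\Lambda-O(\ln\Lambda)$. During it, $\Psi$ grows at least linearly and $p$ is bounded, so $\int Y d\tau=O(1)$. Eqn.\ (\ref{drift}) then gives $X\ge\Lambda[M-O(\eta)]$. The period must therefore end with $Y\ge Y_*$, at a distance of order $\Lambda$ from the minimum.

From then until $X=X_*$, $\Psi$ cannot fall below $\ln Y_*-2\sup p$. So $p$ and $\ln Y$ remain in a fixed compact set. The field does reach $X_*$, since $Z$ grows and $Y$ is bounded, and the time this takes tends to infinity with $\Lambda$.

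Shift $\tau$ so that $Z=e^{4\tau}$ on arrival at $X_*$. By the Arzel\`a--Ascoli theorem, a subsequence of the trajectories converges on bounded time intervals to a solution of
\begin{equation}
x''+x'=j-e^{4\tau}v_x, \label{limit}
\end{equation}
with $p$ and $\ln Y$ bounded as $\tau\to-\infty$. Here and below, $v$ is one of the limiting functions (\ref{shapes}).

\subsection*{Uniqueness of the limit}

Only one solution has this property. To see this, translate such a solution towards $\tau=-\infty$. Any limit is a solution of
\[
p'=2Y+j-p,\qquad Y'=(4-2p)Y,
\]
with $p$ and $\ln Y$ bounded for all times. The function $\frac12(p-2)^2+Y-(1-\gamma)\ln Y$ has derivative $-(p-2)^2$. By LaSalle's invariance principle, the solution approaches the fixed point in the far past. The function is minimal there and cannot increase, so the solution is the fixed point. Thus
\begin{equation}
p\to2,\qquad Y\to1-\gamma\qquad(\tau\to-\infty). \label{past}
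\end{equation}

The difference $\Delta$ of two such solutions therefore tends to zero in the past, as does $\Delta'$. It obeys $\Delta''+\Delta'+[k+o(1)]\Delta=0$, with $k=4(1-\gamma)$. The positive form $\Delta'^2+\Delta\Delta'+(k+\frac12)\Delta^2$ has derivative $-[1+o(1)](\Delta'^2+k\Delta^2)$. It starts from zero and cannot increase at early times, so $\Delta=0$.

We call this solution the universal trajectory. The bounds above are locally uniform in $j$, so compactness and uniqueness show that it depends continuously on $j\in[0,2)$. We conclude that every sequence of initial conditions with $M>0$ converges to the universal trajectory.

\section{Arrival at the Minimum}

On the universal trajectory, $p'+p>j$ for $x<0$, so $p>j$ there. The field crosses $x=0$ in a finite time. For $j>0$ this is clear. For $j=0$, it cannot tend to a negative value, where the force would diverge, and Sturm's comparison theorem forbids a monotonic approach to zero.

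Suppose that $p$ has a first zero, at $x=x_t$. Then $p'<0$ there. Indeed, if $p'=0$ the solution would be static for $j=0$, while for $j>0$ we would have $p''=-4j$, making $p$ negative just before. So $e^{4\tau}v_x(x_t)>j$, and we can choose $x_1$ slightly above $x_t$, short of any maximum, such that
\begin{equation}
v(x)+e^{-4\tau}\left[\tfrac12p^2+j(x_1-x)\right]<v(x_1) \label{trap}
\end{equation}
at the turning point. The left side does not increase along (\ref{limit}) while $x\le x_1$, so the universal trajectory never reaches $x_1$.

The same holds in the full problem. Let $S_1$ correspond to $x_1$, and consider
\[
{\cal E}=\tfrac12\dot\phi^2+V(S)+\rho(S,R)-\rho(S_1,R).
\]
For $S\le S_1$ the difference of the last two terms is non-negative, and
\[
\dot{\cal E}=-3H\dot\phi^2-4H\left[\rho(S,R)-\rho(S_1,R)\right]\le0 .
\]
As $\Lambda\to\infty$, ${\cal E}/V_o$ tends to the left side of (\ref{trap}). So for large $\Lambda$ we have ${\cal E}<V(S_1)$ at one time, and hence at all later times. The field is confined to a compact interval in which $S_o$ is the only stationary point of $V$.

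Since $R\to\infty$, the radiation disappears. If ${\cal E}$ had a positive limit, $H$ would be bounded below and $\dot\phi^2$ would be integrable. By uniform continuity, $\dot\phi$ and $\ddot\phi$ would tend to zero. This forces $S\to S_o$ and ${\cal E}\to0$, a contradiction. So ${\cal E}\to0$. {\it A single turning point of the universal trajectory implies capture.}

This settles the KKLT case. If there were no turning point, then for $x>0$ we would have $0<p$ and $p'\le j-p$, so that $x\le j\tau+C$. The restoring force $2e^{4\tau-x}(1-e^{-x})$ would grow at least as fast as $e^{(4-j)\tau}$, and would make $p$ negative. We conclude that $\gamma_*=1$.

\section{The Racetrack: A Lower Threshold}

The racetrack barrier has finite width, and the universal trajectory has three possible fates. It may {\it turn}. It may {\it pass} $x=1$ with $p>0$, in which case the full solution runs away for large $\Lambda$. Or it may be {\it marginal}, increasing towards $x=1$ for ever; at any other limit the force would diverge. Turning and passing are open conditions on $j$. We will show that the trajectory turns for $j\le1/3$, passes for $j\ge1$, and is marginal for exactly one $j$.

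Introduce $w=e^{4\tau-2x}$, $D=2X^2+4X+1$ and $\hat D=2X^2+6X+3$. The force and the curvature are
\[
f=-e^{4\tau}v_x=2wX(X+1),\qquad \omega^2=e^{4\tau}v_{xx}=2wD .
\]
While $p>0$,
\begin{equation}
p_x=-1+\frac{j+f}{p},\qquad (\ln w)_x=\frac4p-2 . \label{xform}
\end{equation}
Also $(\ln f)'=4(1-p/c_f)$ and $(\ln\omega^2)'=4(1-p/c_\omega)$, where
\[
c_f=\frac{4X(X+1)}{D},\qquad c_\omega=\frac{2D}{\hat D}.
\]
On the barrier, $0<x<1$, we will use the fact that
\begin{equation}
|f|\ \hbox{increases whenever}\ 0<p\le3(1-x). \label{grow}
\end{equation}
Indeed $(\ln|f|)'=4+p\,[1/x-1/(1-x)-2]$ is linear in $p$. It is positive at $p=0$, and at $p=3(1-x)$ it equals $3/x+6x-8>0$.

\subsection*{The trajectory for $X\ge1$}

We compare with an explicit trial solution. Let $a=1/(1-\gamma)$, $\xi=X+(a+1)/2$, and
\begin{equation}
P=\xi^2+\frac{a^2-1}{4},\qquad h=\frac{2\xi}{P},\qquad
c=\frac{4}{2+h},\qquad \bar f=\frac{2X(X+1)}{aP}=2-j-h .
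\end{equation}
Put $y=p-c$, $\ell=\ln(f/\bar f)$ and $m=1+c_x$. Eqn.\ (\ref{limit}) is then equivalent to
\begin{equation}
y'=-my+\bar f(e^\ell-1)-r,\qquad \ell'=-\frac{4y}{c},
\end{equation}
with residual $r=mc-(2-h)$. Using $h_X=-\theta h^2$, one finds
\[
\frac rh=\nu\left[1-4\theta(1-\nu)^2\right],\qquad
\nu=\frac{h}{2+h},\qquad \theta=\frac12-\frac{a^2-1}{8\xi^2}.
\]

For $X\ge1$ we have $h\le2/\xi\le1$, $\nu\le1/3$ and $0<\theta\le1/2$. Thus $r/h\ge\nu-2\nu(1-\nu)^2>-0.068$. Where $r/h$ is positive, it decreases with $X$. At $X=1$,
\[
\nu=\frac{a+3}{a^2+4a+7},\qquad \theta=\frac{3a+5}{(a+3)^2}\ge\frac{3\nu}2,
\]
the inequality being equivalent to $3a^3+7a^2+a\ge11$. So $r/h\le\nu-6\nu^2(1-\nu)^2<0.054$ there. Hence $|r|\le0.068\,h$ and $mc\ge0.932(2-h)$ for all $X\ge1$.

Now consider
\[
E=\tfrac12y^2+\tfrac14c\bar f\,(e^\ell-1-\ell),
\]
which vanishes at $X=\infty$ by (\ref{past}). Since $c\bar f$ decreases with $x$, we have $pE_x\le-my^2-ry$. Maximizing over $p>0$,
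\[
E_x\le\left(\sqrt{mc}-\sqrt{2-h}\right)^2\le\frac{r^2}{3.86\,(2-h)}\le\frac{1}{400\,\xi(\xi-1)} .
\]
Therefore
\begin{equation}
E\le\frac1{400}\ln\frac{\xi}{\xi-1}\qquad(X\ge1,\quad 0\le j<2). \label{encl}
\end{equation}
The second term of $E$ is at least $c(f-\bar f)^2/[8\max(f,\bar f)]$. As $\xi\ge2$, $c\ge4/3$ and $\bar f\le1$ at $X=1$, we obtain
\begin{equation}
|y|\le0.059,\quad f\ge\bar f-0.103\sqrt{\bar f}\quad(X\ge1);\qquad f\le\bar f+0.108\quad(X=1). \label{errors}
\end{equation}

At $X=1$, $c$ and $j+\bar f$ increase with $j$, while $\bar f$ decreases. For $j=0$, $1/3$ and $1$, the pair $(c,\bar f)$ is $(4/3,1)$, $(1.3656,0.7375)$ and $(28/19,2/7)$. The values $p_1$ and $f_1$ on the true trajectory at $X=1$ are thus bounded as follows:
\begin{align}
0\le j\le\tfrac13:&\qquad 1.27\le p_1\le1.425,\quad 0.89\le j+f_1\le1.18,\quad f_1\ge0.648; \label{row1}\\
\tfrac13\le j\le1:&\qquad 1.30\le p_1\le1.54,\quad 0.982\le j+f_1\le1.40; \label{row2}\\
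1\le j<2:&\qquad p_1\ge1.42,\quad f_1\le0.34. \label{row3}
\end{align}
For the last line we have used (\ref{encl}) with $\xi\ge5/2$ and $c\ge28/19$.

\subsection*{Comparison on the barrier}

For $0\le x\le1$, a faster field arrives earlier, and an earlier field meets a weaker restoring force. The equations for $p$ and $-\tau$ as functions of $x$ are thus cooperative, and the standard comparison theorem for such systems applies. Let $p_0$ and $w_0$ be the values at $x=0$. For a continuous, piecewise linear $q(x)>0$ and a constant $\hat w$, define
\begin{equation}
J(x)=q(1+q_x)+\hat w\,v_x\exp\left(4\int_0^x\frac{dx}{q}\right). \label{J}
\end{equation}
If $p_0\le q(0)$, $w_0\ge\hat w$ and $J\ge j$, then $p\le q$. The same holds with all four inequalities reversed.

\subsection*{Turning for $j\le1/3$}

We first show that $p>c_f$ for $0\le X\le1$. This is true at $X=1$, where $c_f=8/7$. While it remains true, $f$ decreases, so by (\ref{xform}) and (\ref{row1}), $p\le1.425$ and $w$ increases. Hence $j+f\ge0.44X(X+1)$. Also $dc_f/dX=4(2X^2+2X+1)/D^2\ge2\sqrt2/D$. At a first point with $p=c_f$ we would have
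\[
(p-c_f)_x\ge-1+0.11D+\frac{2\sqrt2}{D}>0,
\]
which is impossible. So $p\le1.425$ and $j+f\le1.18$ on the whole interval, and
\[
w_0\ge\tfrac14f_1\,e^{4/1.425-2}>0.36 .
\]

Next, $p_0<1.2$. Otherwise $p\ge1.2$ on the whole interval, since $p$ cannot rise through $1.2$. Then
\[
\int_0^1f\,dX\le\frac{f_1}2\int_0^1X(X+1)e^{4(1-X)/3}dX<\frac23f_1,
\]
so $\int_0^1(j+f)\,dX<0.9$. Integrating $(p^2/2)_x=j+f-p$ gives $p_0^2<1.425^2-0.6<1.2^2$, a contradiction.

Now take $\hat w=0.36$, and let $q$ be the polygon through
\[
(0,\,1.2),\quad(0.4,\,0.92),\quad(0.6,\,0.72),\quad(0.8,\,0.44),\quad(0.96,\,0).
\]
On the first segment, $J\ge0.36-0.21x+0.72x(1-x)\ge0.36$. On each of the other three, both terms of (\ref{J}) are non-decreasing, by (\ref{grow}). At their left ends the exponential is
\[
(30/23)^{40/7}>4.56,\qquad 4.56\,(23/18)^4>12.15,\qquad 12.15\,(18/11)^{20/7}>49.6,
\]
and $J$ exceeds $0.35$, $0.34$ and $0.38$ respectively. So $J>1/3$ throughout, and the trajectory cannot pass $x=0.96$. It therefore turns.

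\subsection*{Passing for $j\ge1$}

For $x\le0$ we have $p'\ge1-p$. By (\ref{row3}), $s$ e-folds after $X=1$,
\[
p\ge1+0.42e^{-s},\qquad x\ge-1+s+0.42(1-e^{-s}).
\]
The field reaches $x=0$ before $s=0.775$. Hence $p_0\ge1.19$ and $w_0\le0.085\,e^{1.1}<0.26$. With $q=1.19-x/2$ and $\hat w=0.26$,
\[
J=0.595-\frac x4+0.52\,x\left[(1-x)e^{-2x}(1-x/2.38)^{-8}\right].
\]
The bracket is largest at the positive root of $2x^2+0.24x=0.86$, where it is less than $1.24$. So $J<1$ on $[0,1]$, $p\ge q>0$, and the trajectory passes.

\subsection*{There is only one threshold}

Let $j$ be marginal, so that $1/3<j<1$. We claim that along this trajectory
\begin{equation}
(\omega^2)'<\tfrac12\left(\omega^2-\tfrac14\right)\qquad\hbox{wherever }\omega^2\ge\tfrac14. \label{sonin}
\end{equation}
Since $\omega^2\le0$ beyond the inflection point $x_I=1-1/\sqrt2$, there are three ranges to examine.

For $X\ge1$ we have $aP\le2D$ and $\bar f\ge2/7$. So (\ref{errors}) gives $\omega^2=(2D/aP)(f/\bar f)>0.8$. Also $c>c_\omega\ge14/11$, so $(\ln\omega^2)'\le4|y|/c_\omega<0.19$. This gives (\ref{sonin}), with a uniform margin.

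For $0\le X\le1$ we show that $p>c_\omega$, so that $\omega^2$ decreases. This holds at $X=1$ by (\ref{row2}). While it holds, $f$ decreases, because $c_\omega>c_f$. Then $p\le1.54$, $w$ increases, and
\[
j+f\ge\tfrac13+0.324X(X+1)\ge\frac{3+14X}{18}.
\]
We have $dc_\omega/dX=4(2X^2+4X+3)/\hat D^2$. At a first point with $p=c_\omega$, eqn.\ (\ref{xform}) would give
\[
36D\hat D^2\,(p-c_\omega)_x\ge112X^7+744X^6+1440X^5+324X^4-1476X^3-702X^2+576X+189 .
\]
The polynomial is positive on $[0,1]$, since $1440X^5+360X\ge1440X^3$, $744X^6+1\ge54X^3$, $324X^4+188>493X^2$ and $216X\ge216X^2$. So there is no such point.

For $0\le x\le x_I$ we have $dc_\omega/dx\le-4/3$, and so $c_\omega\le\frac23(1-2x)$. At a first point with $p=c_\omega$ we would have $p_x\le-4/3$, and hence $j+f<0$, together with $x+p\le2/3$. By (\ref{grow}) and $(x+p)'=j+f$, these two inequalities would persist for as long as $p>0$. The field could not approach $x=1$. So $p>c_\omega$ here too, and (\ref{sonin}) is established.

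Let $\tilde x$ be the universal trajectory for a nearby value $\tilde\jmath$, and set $\Delta=(\tilde x-x)/(\tilde\jmath-j)$. Then
\begin{equation}
\Delta''+\Delta'+\tilde\omega^2\Delta=1,\qquad
\tilde\omega^2=e^{4\tau}\int_0^1v_{xx}\big(x+s(\tilde x-x)\big)\,ds. \label{var}
\end{equation}
Let $\tau_b$ be the time at which $x=1/2$. As $\tilde\jmath\to j$, $\tilde x-x$ and $\tilde p-p$ tend to zero uniformly for $\tau\le\tau_b$. On bounded intervals this is continuity in $j$. Near $\tau=-\infty$ it follows from (\ref{encl}), which gives $p\to2$ and $aPw\to1$ uniformly in $j$. So $\tilde\omega^2$ also satisfies (\ref{sonin}) up to $\tau_b$. It therefore crosses $1/4$ just once, at some $\tau_a<\tau_b$.

With $u=e^{\tau/2}\Delta$ and $k=\tilde\omega^2-1/4$, eqn.\ (\ref{var}) becomes $u''+ku=e^{\tau/2}$. We use a function of the type familiar from Sonin's theorem:
\[
F=\tfrac12e^{-\tau/2}(u'^2+ku^2)-u,\qquad
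F'=-\tfrac14e^{-\tau/2}\left[u'^2+(k-2k')u^2\right].
\]
$F$ vanishes at $\tau=-\infty$ and decreases until $\tau_a$. So at $\tau_a$ we have $u>\frac12e^{-\tau_a/2}u'^2$. Afterwards, while $k\le0$ and $u>0$,
\[
u(\tau_a+s)\ge u(\tau_a)+s\,u'(\tau_a)+\tfrac12s^2e^{\tau_a/2}>0 .
\]
Thus $\Delta$ stays positive up to $\tau_b$, and beyond $\tau_b$ for as long as $\tilde x$ remains between $x_I$ and $1$.

In this last range $\tilde\omega^2<0$, so $\Delta''+\Delta'\ge1$. If $\tilde x$ stayed in it, $\Delta$ would grow without bound, which is absurd. For $\tilde\jmath>j$ we have $\tilde x>x$, so $\tilde x$ leaves through $1$. By (\ref{trap}) it cannot have turned, so it passes. For $\tilde\jmath<j$ it leaves through $x_I$, so it has turned.

Every marginal value therefore has turning values immediately below it and passing values immediately above it. The marginal values form a compact, discrete subset of $(1/3,1)$, which is not empty, by connectedness. There cannot be two of them, since the interval between neighbours would contain both turning and passing values, and hence another marginal one. We conclude that there is exactly one, $j=2\gamma_*$. This completes the proof of (\ref{result}).

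\section{Conclusions}

For a large hierarchy, the conditions under which radiation solves the overshoot problem are
\begin{equation}
b<\frac{n\gamma_*}{3\alpha},\qquad
\gamma\,\ln\frac{\rho_i}{V_o}<2\alpha(S_o-S_f), \label{final}
\end{equation}
the second up to terms $o(\Lambda)$. The first is a condition on the theory alone. The second is a maximal initial temperature. For a field on the strong coupling side it replaces the static bound of \cite{bhlr}, $T\lesssim V_o^{1/4}$, and exceeds it by the factor $\exp[\alpha(S_o-S_f)/2\gamma]$.

These formulae account for several numerical observations. For radiation dominated initial conditions at fixed $\rho_i$, and $\gamma<\gamma_*$, the successful starting points fill the interval
\[
S_o-\frac{L}{2\alpha}<S_i<S_o-\frac{\gamma L}{2\alpha}.
\]
It widens and moves away from the minimum as the temperature is raised, as was seen in \cite{ad}. The thermal force shortens it by a factor $1-\gamma$, whatever the value of $\rho_i$. A nearly density independent shrinkage was reported in \cite{bccn07}. For the example of \cite{dine}, $n=1$ and $\alpha=8\pi^2/10$. If $b$ there is measured relative to the radiation density, (\ref{final}) puts its critical value between $0.007$ and $0.022$, to be compared with the reported $0.02$. These comparisons are only indicative, since the examples have finite $\Lambda$.

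One can also evaluate $\gamma$ for a given plasma. For pure supersymmetric $SU(N)$, the two-loop free energy gives $b=N/8\pi^2$. If, as in \cite{dine}, this is the group which condenses, then $\alpha=8\pi^2/N$, and $\gamma=3$ for the heterotic dilaton, independent of $N$. This is more than six times the racetrack threshold. At this order, such a plasma cannot deliver the dilaton to its minimum unless most of the radiation is in species whose energy is insensitive to $S$.

We have not treated the borderline cases $M=0$ and $\gamma=\gamma_*$, nor estimated the corrections at finite $\Lambda$. For the racetrack we have bounded $\gamma_*$, but not found it in closed form. We have also left out the motion of the axion, the running of the coupling with temperature, and spatial fluctuations of $S$. The last are known to matter close to a capture threshold \cite{lattice}. The marginal solution of (\ref{limit}), which contains no free parameter, is the natural background on which to study them at large hierarchy.

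\end{document}
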